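\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\vep}{\varepsilon}
\newcommand{\hA}{\widehat A}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
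\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title{Regularization of non-normal matrices by round-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small random perturbations of non-normal matrices are a standard model for round-off, although rounding errors are deterministic functions of the matrix. We prove that the model is accurate for most choices of orthonormal basis. Let $M$ be an $N\times N$ matrix of bounded norm that is not close to an affine image of a Hermitian matrix. Let $U$ be Haar unitary, and round the entries of $UMU^*$ to $p\ge C\log N$ bits, in fixed or floating point. We couple the $2N^2$ rounding errors with uniform variables that are independent up to the constraint imposed by the trace. With high probability, every eigenvalue of the rounded matrix is then within $2^{-cp}$ of its counterpart in the noisy model, and has condition number at most $2^{(1+\omega)p}$, for any fixed $\omega>0$. We deduce a deterministic equivalent for the logarithmic potential of the rounded matrix. The limit laws of Basak, Paquette and Zeitouni for Toeplitz, twisted Toeplitz and random bidiagonal matrices follow, with no noise added.
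\end{abstract}

\maketitle

\section{Introduction}
Let $p\ge1$ be an integer and put $\delta:=2^{-p}$. We attach to $x\in\R$ a \emph{spacing} $h(x)$ by one of the two rules
\[
h(x):=\delta\quad\text{(fixed point)},\qquad h(x):=\delta\,2^{\lfloor\log_2|x|\rfloor}\quad\text{(floating point)},
\]
with $h(0):=\delta$. Let $\widehat x$ be the multiple of $h(x)$ nearest to $x$, with any rule for ties. The second rule with $p=52$ is double precision with an unlimited range of exponents. A matrix $X\in\C^{N\times N}$ has $2N^2$ real \emph{coordinates} $X_a$, the real and imaginary parts of its entries, and $\widehat X$ is obtained by rounding each of them.

Let $M=M_N$ be a deterministic $N\times N$ matrix, let $U$ be a Haar distributed unitary matrix, and set
\begin{equation}\label{eq:model}
A:=UMU^*,\qquad L_N:=\frac1N\sum_{i=1}^N\delta_{\lambda_i(\hA)},
\end{equation}
where $\lambda_i(\hA)$ are the eigenvalues of the rounded matrix $\hA$. The matrices $A$ and $M$ have the same spectrum. Yet Basak, Paquette and Zeitouni \cite[Figures 1 and 2]{BPZ} observed that, for several non-normal $M$, the computed eigenvalues of $A$ resemble those of $M+N^{-\gamma}G_N$, where $G_N$ is a complex Ginibre matrix. They proved limit theorems for this noisy model. The subject of the present paper is $\hA$ itself. Background and earlier work are discussed in Subsections \ref{sec:pseudo} and \ref{sec:previous}.

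\subsection{Main results}
We need only that $\Id$, $M$ and $M^*$ be uniformly linearly independent. Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm.

\begin{assumption}\label{ass}
For a constant $\kappa\in(0,1)$, we have $\|M\|\le1/\kappa$ and
\begin{equation}\label{eq:gram}
\|\alpha_0\Id+\alpha_1M+\alpha_2M^*\|_2^2\ge\kappa N\qquad\text{for every unit vector }\alpha\in\C^3.
\end{equation}
\end{assumption}

Rounding errors always obey one complex relation. Given $X$, put $h_a:=h(X_a)$. Let $h_R$ and $h_I$ be the smallest spacings among the real, respectively imaginary, parts of the diagonal entries. Since all spacings are powers of two, $\tr\widehat X\in h_R\Z+\ii h_I\Z$. The natural random model for $\widehat X-X$ respects this relation and is otherwise uniform.

\begin{dfn}\label{dfn:noise}
Single out a real diagonal coordinate of spacing $h_R$ and an imaginary diagonal coordinate of spacing $h_I$. A \emph{uniform noise for $X$} is a random matrix $\Xi$ with $\Xi_a\in[-h_a/2,h_a/2)$ for all $a$, whose other $2N^2-2$ coordinates are independent and uniform, and whose two special coordinates are determined by $\tr(X+\Xi)\in h_R\Z+\ii h_I\Z$.
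\end{dfn}

Our first result identifies the joint law of all the rounding errors and locates every eigenvalue of $\hA$. The \emph{condition number} of a simple eigenvalue is the norm of its spectral projection.

\begin{theorem}\label{thm:main}
Fix $\kappa,\omega\in(0,1)$. There are $c,C>0$, depending only on $\kappa$ and $\omega$, with the following property. Let $N\ge C$ and $p\ge C\log_2N$, and let $M$ satisfy Assumption \ref{ass}. For either rounding rule, one can construct on one probability space Haar unitaries $U,V$ and a matrix $\Xi$ which, conditionally on $V$, is a uniform noise for $VMV^*$, so that the following hold with probability at least $1-\delta^c$.
\begin{enumerate}
\item[(a)] $\|U-V\|\le\delta^{1/2}$, and for every coordinate $a$,
\[
|(\hA-A)_a-\Xi_a|\le\delta^c\,h\big((VMV^*)_a\big).
\]
\item[(b)] The eigenvalues of $\hA$ are simple, with condition numbers at most $\delta^{-1-\omega}$.
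\item[(c)] The eigenvalues can be ordered so that
\[
\max_{1\le i\le N}|\lambda_i(\hA)-\lambda_i(VMV^*+\Xi)|\le\delta^c .
\]
\end{enumerate}
Parts (b) and (c) remain valid if an arbitrary error of norm at most $\delta^{1+\omega}$ is made before the rounding, and another one after it.
\end{theorem}

In fixed point, $\Xi$ is independent of $V$, because $\tr VMV^*=\tr M$. After increasing $C$, the error $\delta^c$ is below any prescribed power of $N$. Part (c) therefore applies to outliers and to local statistics on polynomial scales, as well as to $L_N$.

For a compactly supported probability measure $\mu$ on $\C$, write $\LL_\mu(z):=\int\log|z-w|\,\mu(dw)$. Our second result is the counterpart for round-off of the deterministic equivalence theorem \cite[Theorem 1.1]{BPZ}. From now on $c$ and $C$ are the constants of Theorem \ref{thm:main} for $\omega=1/4$, with $C$ enlarged if necessary. Set
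\[
g_N(z):=\frac1N\sum_{i=1}^N\log\big(\sigma_i(M-z)\vee\delta^{1/2}\big),\qquad s_N(z):=\#\{i:\sigma_i(M-z)\le\delta^{1/2}\}.
\]

\begin{theorem}\label{thm:deteq}
Let $M$ satisfy Assumption \ref{ass}, and let $N\ge C$ and $p\ge C\log_2N$. With probability at least $1-\delta^c$, for all $z$ outside a set of area at most $\pi N\delta^2$,
\[
|\LL_{L_N}(z)-g_N(z)|\le\frac{3s_N(z)}{N}\log\frac1\delta+2\delta^{1/4}.
\]
\end{theorem}

The next two theorems identify the limit of $L_N$. The first concerns banded Toeplitz matrices.

\begin{theorem}\label{thm:toeplitz}
Let $f(w)=\sum_{|j|\le q}b_jw^j$ be a Laurent polynomial such that $f(\mathbb S^1)$ is not contained in a line, and let $M_N=(b_{k-j})_{j,k=1}^N$, with $b_j=0$ for $|j|>q$. There is $C_f$ such that, if $p\ge C_f\log_2N$ and $p=o(N)$, then almost surely $L_N$ converges weakly to the image under $f$ of the uniform law on $\mathbb S^1$.
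\end{theorem}

The second says that any limit produced by all polynomially small Gaussian perturbations is also produced by round-off.

\begin{theorem}\label{thm:transfer}
Let $M_N$ satisfy Assumption \ref{ass} with a fixed $\kappa$. It may be random, if it is independent of $U$ and $G_N$. Suppose there is a probability measure $\mu$ such that, for every $\gamma>1/2$, the empirical measure of the eigenvalues of $M_N+N^{-\gamma}G_N$ converges weakly in probability to $\mu$. If $p\ge C\log_2N$ and $p=O(\log N)$, then $L_N$ converges weakly in probability to $\mu$.
\end{theorem}

Let $J$ be the nilpotent Jordan block of size $N$. By \cite[Theorems 4.1 and 1.3(a)]{BPZ}, the hypothesis on Gaussian perturbations holds in the following two cases.
\begin{enumerate}
\item[(i)] $M_N=\sum_{\ell=0}^q\diag\big((f_\ell(i/N))_{i\le N}\big)J^\ell$, where the $f_\ell$ are H\"older continuous on $[0,1]$, and $f_0$ has exponent larger than $1/2$. Here $\mu$ is the law of $\sum_\ell f_\ell(x)w^\ell$, with $(x,w)$ uniform on $[0,1]\times\mathbb S^1$.
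\item[(ii)] $M_N=\diag(d_1,\dots,d_N)+J$, where the $d_i$ are i.i.d.\ in a simply connected compact set of area zero. Here $\LL_\mu(z)=(\E\log|z-d_1|)\vee0$.
\end{enumerate}
As explained next, Assumption \ref{ass} holds in both cases, provided in (i) that some $f_\ell$ with $\ell\ge1$ is not identically zero. This covers the three matrices of \cite[Figure 2]{BPZ}.

\subsection{The role of the hypotheses}
If $M=M_0+M_1$ with $M_0$ diagonal and $M_1$ strictly upper triangular, the left side of \eqref{eq:gram} equals
\[
\|\alpha_0\Id+\alpha_1M_0+\alpha_2M_0^*\|_2^2+(|\alpha_1|^2+|\alpha_2|^2)\|M_1\|_2^2 .
\]
So Assumption \ref{ass} holds when $\|M\|$ is bounded and $\|M_1\|_2^2/N$ is bounded below. In general, a bounded sequence can violate \eqref{eq:gram} for every $\kappa$ only if it comes within $o(\sqrt N)$, in Hilbert--Schmidt norm, of matrices $\alpha H+\beta\Id$ with $H$ Hermitian. Some such condition is needed, since the rounding errors of a Hermitian matrix form a Hermitian matrix, ties apart. The change of basis is needed too, since $\widehat J=J$.

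The off-diagonal entries of $A$ are typically of order $N^{-1/2}$, so in fixed point a number of bits of order $\log N$ is necessary. The condition $p=o(N)$ in Theorem \ref{thm:toeplitz} is also necessary. Indeed, $\|(J-z)^{-1}\|\le N(|z|\wedge1)^{-N}$, so a perturbation of norm $O(N2^{-\beta N})$ leaves the spectrum of $J$ in a disc of radius $2^{-\beta}+o(1)$.

\begin{remark}
The constant $C$ given by the proof is very large. We do not reach the analogue of the full range $\gamma>1/2$ of \cite{BPZ}, nor the numerical values used in its Figure 2. We also treat a single rounding at precision $p$. The product $UMU^*$ and the eigenvalues may be computed by any backward stable method working with $(1+2\omega)p$ bits, but we do not analyze the internal errors of a method working with $p$ bits. The real orthogonal case is not considered.
\end{remark}

\subsection{Connection to pseudospectra}\label{sec:pseudo}
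The eigenvalues of $\hA$ lie in the pseudospectrum of $M$ at level $\|\hA-A\|$; see \cite{TE} for this theory and for many experiments. This inclusion does not determine their position. For $M=J$ it allows any point well inside the unit disc, whereas Theorem \ref{thm:toeplitz} shows that they approach the uniform law on the circle.

Part (b) of Theorem \ref{thm:main} describes the pseudospectrum of $\hA$ itself. Davies \cite{D} conjectured that every matrix of norm one is within $\delta$ of a matrix whose eigenvector basis has condition number $O_N(1/\delta)$. Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS} proved this by adding Gaussian noise, and such noise is the first step of the diagonalization algorithm of \cite{BGKS}. The condition number of a basis of unit eigenvectors is at most $N$ times the largest eigenvalue condition number. Thus, under Assumption \ref{ass}, storing the matrix in a random basis already achieves $N\delta^{-1-\omega}$.

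\subsection{Previous results on noise and round-off, and strategy}\label{sec:previous}
\'Sniady \cite{Sn} showed that suitable vanishing Gaussian noise makes the spectrum converge to the Brown measure. Polynomially small noise was studied in \cite{DH,GWZ,FPZ,BPZ}. Later work treats non-triangular symbols and general noise \cite{BPZ2,VZ}, infinite symbols \cite{SV}, rough twisted symbols \cite{No}, and diagonal noise \cite{Be}. In all of these the perturbation is independent of the matrix. In numerical analysis, probabilistic treatments of round-off either postulate some form of independence \cite{HM}, or build it in by rounding at random \cite{DBMID}.

The closest precedents for Theorem \ref{thm:main}(a) come from quantization theory. Sripad and Snyder \cite{SS} gave the Fourier criterion for rounding errors to be uniform and independent. Jimenez, Wang and Wang \cite{JWW} used equidistribution to obtain asymptotic independence for the frame coefficients of a random vector, in fixed dimension and under a rational independence hypothesis. We know of no earlier result on the limiting spectrum of a deterministically rounded non-normal matrix.

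The main obstacle is that $A$ lies on an orbit of real dimension less than $N^2$ in $\R^{2N^2}$. It has no density, and the dimension grows with the precision. We move $U$ by a random amount of order $\delta^{2/3}$. This is large compared with the grid, while the second order effect, $\delta^{4/3}$, is small compared with it. The errors then come from a linear motion on a torus. They equidistribute unless some integer matrix is almost orthogonal to the orbit. We sort integer matrices by the size $r$ of their largest nonsingular off-diagonal block. There are $K^{O(rN)}$ of them with entries at most $K$, and we show that each is orthogonal to the orbit within $\eta$ with probability at most $\eta^{crN}$. Local perturbations of Haar unitaries, and the balance between counting and small ball estimates, are ideas taken from Rudelson and Vershynin \cite{RV2,RV1}.

The coupling leaves an error, and the eigenvalues are very sensitive. To control its effect we show that the noisy matrix is far from all matrices with a multiple eigenvalue, in the spirit of \cite{Dem,BCL}, and use an inequality of Wilkinson \cite{Wi}.

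Section \ref{sec:deteq} derives Theorems \ref{thm:deteq}--\ref{thm:transfer} from Theorem \ref{thm:main}. Section \ref{sec:stab} reduces Theorem \ref{thm:main} to a coupling statement, Theorem \ref{thm:coupling}. Section \ref{sec:coupling} reduces that to a Diophantine estimate, Theorem \ref{thm:dioph}, which is proved in Section \ref{sec:dioph}. Appendix \ref{sec:app} collects standard facts.

\subsection{Notation}
Singular values are $\sigma_1\ge\dots\ge\sigma_N$. We write $\langle T,X\rangle:=\Re\tr T^*X=\sum_aT_aX_a$. Distances between matrices are denoted by $\dist$ for the operator norm and by $\dist_2$ for the Hilbert--Schmidt norm. For a subspace $W$, $P_W^\perp$ is the orthogonal projection on $W^\perp$. We write $\vol(v_1,\dots,v_k\mid W)$ for the square root of the Gram determinant of the vectors $P_W^\perp v_i$. A matrix stands for the list of its columns inside $\vol$ and $\Span$.

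\section{The deterministic equivalent}\label{sec:deteq}
Once the smallest singular value of $\hA-z$ is bounded below, it suffices to truncate the singular values of $M-z$, as in \cite{BPZ,VZ}. We take $C$ so large that $C\ge6$, $\delta^c\le N^{-2}$ and $N/\kappa\le\delta^{-1/4}$.

\begin{proof}[Proof of Theorem \ref{thm:deteq}]
Work on the event of Theorem \ref{thm:main}(b), and let $z$ be at distance at least $\delta$ from the spectrum of $\hA$. This excludes an area of at most $\pi N\delta^2$. Expanding the resolvent in spectral projections gives
\[
\|(\hA-z)^{-1}\|\le N\delta^{-5/4}\delta^{-1}\le\delta^{-3}.
\]
Moreover $\|\hA-A\|\le N\delta/\kappa\le\delta^{3/4}$, so that $|\sigma_i(\hA-z)-\sigma_i(M-z)|\le\delta^{3/4}$ for all $i$. If $\sigma_i(M-z)>\delta^{1/2}$, the logarithms of these two singular values differ by at most $2\delta^{1/4}$. For the remaining $s_N(z)$ indices we have $\delta^3\le\sigma_i(\hA-z)\le2\delta^{1/2}$. Summing over $i$ proves the claim.
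\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Theorem \ref{thm:toeplitz}]
The matrix $M_N$ differs in at most $2q$ rows from the circulant with eigenvalues $f(e^{2\pi\ii j/N})$. Hence the left side of \eqref{eq:gram}, divided by $N$, converges uniformly in $\alpha$ to the mean of $|\alpha_0+\alpha_1f+\alpha_2\bar f|^2$ over $\mathbb S^1$. This mean is positive because $f(\mathbb S^1)$ is not contained in a line. So Assumption \ref{ass} holds for large $N$.

Let $z$ lie outside the null set $f(\mathbb S^1)$. By interlacing, $s_N(z)\le2q$ for large $N$, and
\[
g_N(z)=\frac1N\sum_{j=1}^N\log|f(e^{2\pi\ii j/N})-z|+O(p/N).
\]
By Theorem \ref{thm:deteq} and the Borel--Cantelli lemma, almost surely $\LL_{L_N}$ converges locally in measure to the potential of the claimed limit. Lemma \ref{lem:pot} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
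Set
\[
g(z,t):=\frac1N\sum_i\log(\sigma_i(M_N-z)\vee t),\qquad
\ell_\gamma(z):=\frac1N\E_G\log|\det(M_N+N^{-\gamma}G_N-z)|.
\]
In this proof, convergence is in $L^1(\P\otimes dz)$, with $z$ in an arbitrary fixed disc. The hypothesis, the bound $\E\|G_N\|\le3\sqrt N$ and Lemma \ref{lem:pot} give $\ell_\gamma\to\LL_\mu$ for every $\gamma>1/2$. We claim that
\begin{equation}\label{eq:sandwich}
g(z,N^{-\gamma}/e)\le\ell_\gamma(z)\le g(z,t)+3N^{1/2-\gamma}/t,\qquad t>0.
\end{equation}
The upper bound follows from $\sigma_i(X+Y)\le(\sigma_i(X)\vee t)(1+\|Y\|/t)$. For the lower bound, unitary invariance lets us replace $M_N-z$ by the diagonal matrix of its singular values. The law of the off-diagonal part of $G_N$ is invariant under multiplication by a phase. By subharmonicity, deleting that part can only decrease the expectation. Finally, for a standard complex Gaussian $\xi$ and $\sigma,\tau\ge0$,
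\[
\E\log|\sigma+\tau\xi|=\E\log(\sigma\vee\tau|\xi|)\ge\log(\sigma\vee\tau/e).
\]

For $b\ge2$, \eqref{eq:sandwich} gives $\ell_{b+1}-3N^{-1/2}\le g(\cdot,N^{-b})\le\ell_{b-1}$, so $g(\cdot,N^{-b})\to\LL_\mu$. Since $N^{-b}\le\delta^{1/2}\le N^{-3}$ for some fixed $b$, we obtain $g_N\to\LL_\mu$ and
\[
\frac{s_N}{N}\log N\le g(\cdot,N^{-2})-g(\cdot,N^{-3})\to0 .
\]
Now apply Theorem \ref{thm:deteq} conditionally on $M_N$, and then Lemma \ref{lem:pot}.
\end{proof}

\section{Stability of the noisy spectrum -- proof of Theorem \ref{thm:main}}\label{sec:stab}
Division by a power of two commutes with floating point rounding, and in fixed point it only changes $p$ by a constant. At the cost of decreasing $\kappa$, we therefore assume in Sections \ref{sec:stab}--\ref{sec:dioph} that $\|M\|\le1$ and that \eqref{eq:gram} holds. Our final estimates have a power of $\delta$ to spare, which absorbs this rescaling. We put
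\[
D:=\lceil10^6\kappa^{-2}\rceil,
\]
and we always assume that $N$ is large in terms of $\kappa$. The following theorem is proved in Section \ref{sec:coupling}.

\begin{theorem}\label{thm:coupling}
Let $\vep\le N^{-10}$ be a power of two, suppose that $\delta\le\vep^{25D^2}$, and put $h_*:=\delta\vep^{2D+10}$. There is a coupling of Haar unitaries $U,V$ and of a matrix $\Xi$ which, given $V$, is a uniform noise for $VMV^*$, such that with probability at least $1-8\vep$:
\begin{enumerate}
\item[(i)] $\|U-V\|\le\delta^{1/2}$, and all spacings $h_a$ of $VMV^*$ lie in $[h_*,\delta]$;
\item[(ii)] $|(\hA-A)_a-\Xi_a|\le3\vep^{10}h_*$ for all $a$;
\item[(iii)] every matrix $A'$ with $\|A'-A\|\le\delta\vep^{4D+31}$ is rounded to $\hA$.
\end{enumerate}
\end{theorem}

It is convenient to describe the uniform noise for $X$ on the torus $\T:=\prod_a\R/h_a\Z$. The trace induces a surjective homomorphism
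\begin{equation}\label{eq:pi}
\Theta:\T\to\C/(h_R\Z+\ii h_I\Z).
\end{equation}
The image of $\Xi$ in $\T$ is uniformly distributed on the fiber $\Theta^{-1}(-\tr X)$. Each single coordinate $\Xi_a$, including the two special ones, is uniform on its interval.

\subsection{Distance to a multiple eigenvalue}
Let $\cN$ be the set of $N\times N$ matrices with a multiple eigenvalue. We begin with a bound valid for any complex hypersurface. Estimates of this type for balls appear in \cite{Dem,BCL}; we need one for boxes.

\begin{lemma}\label{lem:tube}
Let $Z\subset\C^n$ be the zero set of a nonconstant polynomial $P$ of degree at most $d$. Let $x$ be uniform on a box $\mathcal B\subset\R^{2n}$ whose sides are parallel to the axes and have length at least $h$. Then the Euclidean distance $\Delta(x)$ from $x$ to $Z$ satisfies
\[
\E\,\Delta(x)^{-1}\le100\,d\,n^{3/2}/h .
\]
\end{lemma}

\begin{proof}
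For $x\notin Z$ and $y\in\C^n$, let
\[
\varrho(x,y):=\max\{1/|w|:w\in\C,\ P(x+wy)=0\},
\]
with $\varrho=0$ if there is no such $w$. This is the largest modulus of a root of the monic polynomial $\lambda\mapsto\lambda^dP(x+y/\lambda)/P(x)$, whose coefficients are polynomials in $y$. The logarithm of the spectral radius of a holomorphic matrix function is subharmonic \cite{Ve}. Applied to the companion matrix, this shows that $\log\varrho(x,\cdot)$ is plurisubharmonic. Also $\varrho(x,wy)=|w|\varrho(x,y)$.

Choose a unit vector $y_0$ with $x+\Delta(x)y_0\in Z$, so that $\varrho(x,y_0)\ge1/\Delta(x)$. Let $y$ be a standard complex Gaussian vector, and write $y=\xi y_0+y'$ with $y'\perp y_0$. The vector $y'$ is independent of $\xi$, and its law is invariant under phases. The sub-mean inequality gives
\[
\E_y\log\varrho(x,y)\ge\E\log\varrho(x,\xi y_0)\ge-1-\log\Delta(x).
\]
By Jensen's inequality,
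\begin{equation}\label{eq:tube1}
\Delta(x)^{-1}\le e\,\E_y\varrho(x,y).
\end{equation}

Now fix $y\ne0$ and put $r:=h/(2n\|y\|)$. Let $\mathcal B^+$ be obtained by extending each side of $\mathcal B$ by $h/(2n)$ at both ends. Its volume is at most $e^2$ times that of $\mathcal B$. For $|w|\le r$ we have $\mathcal B-wy\subset\mathcal B^+$, and so
\[
\int_{\mathcal B}\varrho(x,y)\,dx\le\int_{\mathcal B^+}\varrho(x+wy,y)\,dx .
\]
For $x\notin Z$ we have $\varrho(x+wy,y)\le\sum_j|w-w_j|^{-1}$, where the $w_j$ are the at most $d$ roots of $w\mapsto P(x+wy)$. The mean of $|w-w_j|^{-1}$ over the disc $|w|\le r$ is at most $2/r$. Averaging over this disc yields $\E_x\varrho(x,y)\le4e^2dn\|y\|/h$. Combine this with \eqref{eq:tube1}, using $\E\|y\|\le\sqrt n$ and $4e^3<100$.
\end{proof}

\begin{lemma}\label{lem:disc}
If all spacings of $X$ are at least $h$, and $\Xi$ is a uniform noise for $X$, then
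\[
\E\,\dist_2(X+\Xi,\cN)^{-1}\le10^3N^5/h .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be uniform on $[0,h_R/N)+\ii[0,h_I/N)$ and independent of $\Xi$, and put $\Xi':=\Xi+\zeta\Id$. Then $\Theta(\zeta\Id)$ is uniform on the target of \eqref{eq:pi}, so the image of $\Xi'$ in $\T$ is uniform on all of $\T$. Consequently $\Xi'$ has a density on $\R^{2N^2}$ bounded by $\prod_ah_a^{-1}$.

The matrix $\Xi'$ lies in a box with sides $h_a(1+1/N)$ in the $2N$ diagonal coordinates and $h_a$ in the others. Its law is therefore at most $e^2$ times the uniform law on that box. The set $\cN$ is invariant under addition of scalars, so $X+\Xi$ and $X+\Xi'$ are at the same distance from it. It is the zero set of the discriminant, which has degree at most $N^2$. Apply Lemma \ref{lem:tube} with $n=d=N^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:coupling}}
Put $\theta:=\omega/(25D^2)$ and $\vep:=2^{-\lfloor\theta p\rfloor}$, so that $\delta^\theta\le\vep\le2\delta^\theta$. If $C$ is large, the hypotheses of Theorem \ref{thm:coupling} hold. We also have
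\begin{equation}\label{eq:slack}
\vep^9h_*\ge\delta\vep^{4D+31}\ge\delta^{1+\omega/2}.
\end{equation}
Let $B:=VMV^*+\Xi$. We apply Lemma \ref{lem:disc} conditionally on $V$, together with Markov's inequality and $\dist_2\le\sqrt N\dist$. The probability that all spacings of $VMV^*$ are at least $h_*$ while $\dist(B,\cN)<\vep^2h_*$ is at most $10^3N^{11/2}\vep^2\le\vep$. Hence, with probability at least $1-9\vep$, statements (i)--(iii) hold and
\begin{equation}\label{eq:far}
\dist(B,\cN)\ge\vep^2h_* .
\end{equation}
We work on this event and take $c:=\theta/2$. Part (a) follows from (i) and (ii).

Let $\widetilde A$ be any matrix with $\|\widetilde A-\hA\|\le\vep^9h_*$. Put $B_0:=V^*BV$ and $B_1:=U^*\widetilde AU$. Since $U^*AU=M$,
\[
B_1-B_0=U^*(\widetilde A-\hA)U+U^*(\hA-A-\Xi)U+(U^*\Xi U-V^*\Xi V).
\]
Using (i), (ii) and $\|\Xi\|\le N\delta$, we obtain
\[
\|B_1-B_0\|\le\vep^9h_*+5N\vep^{10}h_*+2N\delta^{3/2}\le\vep^8h_* .
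\]
The set $\cN$ is invariant under conjugation. By \eqref{eq:far}, every matrix $B_u:=(1-u)B_0+uB_1$ with $0\le u\le1$ is at distance at least $\vep^2h_*/2$ from $\cN$. It also has norm at most $2$. By Lemma \ref{lem:wilk}, its eigenvalues are simple, with condition numbers at most
\[
5\vep^{-2}h_*^{-1}\le\delta^{-1-\omega/2}.
\]
At $u=1$ this gives (b). The eigenvalues of $B_u$ are smooth in $u$, with derivatives $\tr\big(\Pi(B_1-B_0)\big)$, where $\Pi$ is the corresponding spectral projection of rank one. Each therefore moves by at most $5\vep^{-2}h_*^{-1}\cdot\vep^8h_*=5\vep^6$, which gives (c). By \eqref{eq:slack}, statement (iii) covers the error made before rounding, and the freedom in $\widetilde A$ covers the error made after it. \qed

\section{The joint law of the rounding errors -- proof of Theorem \ref{thm:coupling}}\label{sec:coupling}
For $N\times N$ matrices $X$ and $T$, define
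\[
\Phi_X(T):=[X,T^*]+[X^*,T].
\]
As \eqref{eq:var} below shows, $\Phi_X(T)=0$ exactly when $T$ is orthogonal at $X$ to the unitary orbit of $X$. This always holds for scalar $T$. The next theorem says that, for most $U$, no other integer matrix of moderate size comes close. It is the main technical step, and its proof is deferred to Section \ref{sec:dioph}.

\begin{theorem}\label{thm:dioph}
Let $K\ge N$. With probability at least $1-K^{-N}$, every non-scalar $T\in\Z[\ii]^{N\times N}$ with entries of modulus at most $K$ satisfies
\[
\|\Phi_{UMU^*}(T)\|_2\ge K^{-D}.
\]
\end{theorem}

\subsection{Linearization of the orbit}
Let $V$ be Haar unitary and put $A_0:=VMV^*$. Let $H$ be an independent standard Gaussian vector in the real Euclidean space of Hermitian matrices, with inner product $\tr HH'$. For $\rho>0$ set
\begin{equation}\label{eq:lin}
U:=e^{\ii\rho H}V,\qquad X:=A_0+\ii\rho[H,A_0].
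\end{equation}
Then $U$ is Haar distributed. Since $\E\|H\|_2^2=N^2$, we have $\|H\|^2\le N^2/\vep$ with probability at least $1-\vep$. On that event, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|U-V\|\le\rho/\vep,\qquad\|A-X\|\le2\rho^2N^2/\vep .
\end{equation}
For any $T$,
\begin{equation}\label{eq:var}
\langle T,\ii[H,A_0]\rangle=\Re\tr\big(\ii H[A_0,T^*]\big)=\tr\Big(H\cdot\frac\ii2\Phi_{A_0}(T)\Big),
\end{equation}
and $\ii\Phi_{A_0}(T)$ is Hermitian. So, given $V$, the variable $\langle T,X\rangle$ is Gaussian with standard deviation $\rho\|\Phi_{A_0}(T)\|_2/2$.

Floating point spacings jump on the set $\mathcal J:=\{0\}\cup\{\pm2^j:j\in\Z\}$. Our first use of \eqref{eq:lin} is to keep the coordinates away from it. Put
\[
t:=\vep^{2D+10},\qquad\text{so that }h_*=\delta t.
\]

\begin{lemma}\label{lem:exponent}
If $U$ is Haar unitary, then with probability at least $1-3\vep$ all coordinates of $UMU^*$ are at distance more than $t$ from $\mathcal J$.
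\end{lemma}

\begin{proof}
Realize $U$ by \eqref{eq:lin} with $\rho=\sqrt t$. Let $S$ consist of $0$ and of the points of $\mathcal J$ with modulus in $[t,1]$. Then $|S|=O(D\log(1/\vep))$. If $A_a$ is within $t$ of $\mathcal J$, it is within $2t$ of $S$, because $|A_a|\le1$. If in addition \eqref{eq:taylor} holds, then $X_a$ is within $t\vep^{-2}$ of $S$.

Suppose $V$ satisfies the conclusion of Theorem \ref{thm:dioph} with $K=1/\vep$, which fails with probability at most $\vep$. We have $X_a=\langle T,X\rangle$ for a matrix $T$ whose only nonzero entry is $1$ or $\ii$. Thus $X_a$ is conditionally Gaussian, with standard deviation at least $\sqrt t\,\vep^D/2$. The conditional probability that some $X_a$ is within $t\vep^{-2}$ of $S$ is at most
\[
2N^2\cdot2|S|\sqrt t\,\vep^{-D-2}=4N^2|S|\vep^3\le\vep .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:coupling} assuming Theorem \ref{thm:dioph}}
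We use \eqref{eq:lin} with the parameters
\[
\rho:=\delta^{2/3},\qquad s:=\vep^{10}t,\qquad n:=\frac1{\vep^2s},\qquad K:=\frac n{\vep t}=\vep^{-4D-33}.
\]
The hypothesis $\delta\le\vep^{25D^2}$ implies $K^{2D}\le\delta^{-1/3}$. Call $V$ \emph{good} if it satisfies the conclusions of Lemma \ref{lem:exponent} and of Theorem \ref{thm:dioph} with this $K$. This has probability at least $1-4\vep$.

We now construct $H$ and $\Xi$ given $V$. The conditional law of $H$ will always be standard Gaussian, so $H$ is independent of $V$ and $U$ is Haar. If $V$ is not good, take $H$ and $\Xi$ conditionally independent. From now on fix a good $V$. The spacings $h_a$ of $A_0$ are powers of two in $[\delta t,\delta]$.

\smallskip
\noindent\emph{Step 1: Fourier coefficients.}
Let $\xi$ be the image of $-X$ in $\T=\prod_a\R/h_a\Z$. The characters of $\T$ are
\[
\chi_k(x)=\exp\Big(2\pi\ii\sum_ak_ax_a/h_a\Big)=\exp(2\pi\ii\langle T,x\rangle/\delta),\qquad T_a:=k_a\delta/h_a,
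\]
with $k\in\Z^{2N^2}$. Here $T\in\Z[\ii]^{N\times N}$. If all $|k_a|<n$, its entries have modulus at most $\sqrt2\,n/t\le K$.

The character $\chi_k$ factors through the homomorphism $\Theta$ of \eqref{eq:pi} exactly when $T$ is scalar. Since $\tr X=\tr A_0$, both $\xi$ and $\Xi$ lie in the fiber $\Theta^{-1}(-\tr A_0)$. So $\E\chi_k(\xi)=\E\chi_k(\Xi)$ when $T$ is scalar. If $T$ is not scalar, then $\E\chi_k(\Xi)=0$. If moreover all $|k_a|<n$, then \eqref{eq:var} and the goodness of $V$ give
\begin{equation}\label{eq:fourier}
|\E\chi_k(\xi)|=\exp\Big(-\frac{\pi^2\rho^2}{2\delta^2}\|\Phi_{A_0}(T)\|_2^2\Big)\le\exp\big(-\delta^{-2/3}K^{-2D}\big)\le\exp\big(-\delta^{-1/3}\big).
\end{equation}

\smallskip
\noindent\emph{Step 2: smoothing.}
Let $F\in\T$ have independent coordinates, where $F_a/h_a$ has the Fej\'er density $\sin^2(\pi nx)/(n\sin^2\pi x)$ on $\R/\Z$. Its Fourier coefficients lie in $[0,1]$ and vanish unless all $|k_a|<n$. Let $F'$ have the same law, with $F$ independent of $H$ and $F'$ independent of $\Xi$. By Step 1, the densities of $\xi+F$ and $\Xi+F'$ with respect to the uniform law on $\T$ differ everywhere by at most
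\[
(2n)^{2N^2}\exp\big(-\delta^{-1/3}\big)\le\vep .
\]
We may therefore couple $(H,F)$ with $(\Xi,F')$ so that $\xi+F=\Xi+F'$ with probability at least $1-\vep$.

The Fej\'er density is at most $1/(4nx^2)$ for $|x|\le1/2$. Hence $F_a$ is farther than $sh_a$ from $0$ with probability at most $1/(2ns)=\vep^2/2$. A union bound over the coordinates of $F$ and $F'$ shows that, with probability at least $1-2\vep$,
\begin{equation}\label{eq:close}
\text{$\xi_a$ and $\Xi_a$ are within $2sh_a$ of each other in $\R/h_a\Z$, for all $a$.}
\end{equation}

\smallskip
\noindent\emph{Step 3: return to $A$.}
Discard two more events, each of probability at most $\vep$. The first is that \eqref{eq:taylor} fails. The second is that some $\Xi_a$ is within $4sh_a$ of an endpoint of its interval; its probability is at most $16N^2s$. The total probability discarded is at most $8\vep$.

By \eqref{eq:taylor}, $\|U-V\|\le\delta^{1/2}$, which completes the proof of (i). It also gives $\|A-A_0\|\le2\delta^{1/2}<t/2$. As $V$ is good, $A$ has the same spacings as $A_0$, and so does every matrix within $t/2$ of $A$. In particular, $(\hA-A)_a\in[-h_a/2,h_a/2]$ is congruent to $-A_a$ modulo $h_a$. Next, \eqref{eq:taylor} gives
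\[
\|A-X\|\le2\delta^{4/3}N^2/\vep\le s\delta t\le sh_a .
\]
By \eqref{eq:close}, $(\hA-A)_a$ is thus within $3sh_a$ of $\Xi_a$ modulo $h_a$. Since $\Xi_a$ is more than $4sh_a$ from the endpoints, no multiple of $h_a$ needs to be added, and
\[
|(\hA-A)_a-\Xi_a|\le3sh_a\le3\vep^{10}h_*,\qquad|(\hA-A)_a|\le(\tfrac12-s)h_a .
\]
The first inequality is (ii). The second gives (iii), because $sh_a\ge\delta\vep^{4D+30}$. \qed

\section{The Diophantine estimate -- proof of Theorem \ref{thm:dioph}}\label{sec:dioph}
We first prove a small ball estimate for a single matrix $T$, and then count integer matrices. The estimate gains a factor $\eta^{cN}$ for each direction that $T$ moves transversally. No bound on $\|T\|$ is required.

\begin{proposition}\label{prop:smallball}
Let $1\le r\le\kappa N/200$. Let $T$ be a deterministic matrix, and suppose there is an $N\times r$ matrix $Q$ with orthonormal columns such that
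\begin{equation}\label{eq:transv}
\vol(TQ\mid\Span Q)\ge2^{-r}.
\end{equation}
Then, for $0<\eta\le N^{-24}$,
\[
\P\big(\|\Phi_A(T)\|_2\le\eta\big)\le\eta^{\kappa rN/160}.
\]
\end{proposition}

Put $m:=\lceil\kappa N/10\rceil$. The following lemma is the only place where \eqref{eq:gram} is used.

\begin{lemma}\label{lem:three}
Let $1\le r\le\kappa N/200$. Let $W,S\subset\C^N$ be subspaces with $\dim W\le9r$ and $\operatorname{codim}S\le3r$. Let $f$ be uniform on the unit sphere of $S$, and let $\tau$ be the smallest singular value of the $N\times3$ matrix $P_W^\perp(f,Mf,M^*f)$. Then $\E\,\tau^{-m/2}\le2N^m$.
\end{lemma}

\begin{proof}
For a unit vector $\alpha\in\C^3$, put $M_\alpha:=\alpha_0\Id+\alpha_1M+\alpha_2M^*$. Since $\|M_\alpha\|^2\le3$, \eqref{eq:gram} implies that $M_\alpha$ has at least $\kappa N/6$ singular values that are at least $\sqrt{\kappa/2}$. Restriction to $S$ and composition with $P_W^\perp$ remove at most $12r$ of them, so at least $m$ remain. By Lemma \ref{lem:sphere},
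\[
\P\big(\|P_W^\perp M_\alpha f\|\le3u\big)\le(18Nu^2/\kappa)^m,\qquad u>0.
\]
For $u\le1$, take a $u$-net of the unit sphere of $\C^3$ with at most $(3/u)^6$ points. If $\tau\le u$, some point $\alpha$ of the net satisfies $\|P_W^\perp M_\alpha f\|\le u+\sqrt3\,u\le3u$. For $m\ge6$ and $N\ge54/\kappa$ this gives
\[
\P(\tau\le u)\le(3/u)^6(18Nu^2/\kappa)^m\le(N^2u)^m .
\]
The last bound is trivial for $u>1$. Thus $(N^2\tau)^m$ stochastically dominates a uniform variable on $[0,1]$, and $\E(N^2\tau)^{-m/2}\le2$.
\end{proof}

We will reveal $U$ in stages. Suppose that $U$ is known on a subspace chosen on the basis of earlier information. By invariance of Haar measure, $U$ is then a uniformly distributed isometry from the orthogonal complement of this subspace onto that of its image. The same holds for $U^*$.

\begin{proof}[Proof of Proposition \ref{prop:smallball}]
We examine the $r$ columns of
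\begin{equation}\label{eq:PhiQ}
\Phi_A(T)Q=AT^*Q-T^*AQ-TA^*Q+A^*TQ .
\end{equation}
The aim is to condition on the first three terms while leaving randomness in the fourth. By \eqref{eq:transv}, we can write
\[
TQ=Q(Q^*TQ)+YR,\qquad|\det R|\ge2^{-r},
\]
where $R$ is $r\times r$, and $Y$ has orthonormal columns $y_1,\dots,y_r$ orthogonal to those of $Q$. Let $\cD:=\Span(Q,Y,T^*Q)$, and let $\cD'$ be the orthogonal complement of $\Span Y$ in $\cD$. Then $\Span Q\subset\cD'$ and $\dim\cD'\le2r$.

\smallskip
\noindent\emph{Step 1: revealing $U^*$ on $\cD$.}
First reveal $U^*$ on $\cD'$, and set
\[
W_0:=U^*\cD'+MU^*\cD'+M^*U^*\cD' .
\]
Then reveal the vectors $f_i:=U^*y_i$ one at a time, and set $W_i:=W_{i-1}+\Span(f_i,Mf_i,M^*f_i)$. Let $\tau_i$ be the smallest singular value of $P_{W_{i-1}}^\perp(f_i,Mf_i,M^*f_i)$. Given the past, $f_i$ is uniform on the unit sphere of a subspace of codimension at most $3r$, and $\dim W_{i-1}\le9r$. Lemma \ref{lem:three}, applied $r$ times, gives $\E\prod_i\tau_i^{-m/2}\le(2N^m)^r$. By Markov's inequality,
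\begin{equation}\label{eq:taus}
\P\Big(\prod_{i=1}^r\tau_i\le\eta^{r/4}\Big)\le\big(4N^2\eta^{1/4}\big)^{rm/2}.
\end{equation}

Let $W:=W_0+\Span(f_i,Mf_i:i\le r)$, which has dimension at most $8r$. We compute the volume modulo $W_0$ of the $3r$ vectors $f_i,Mf_i,M^*f_i$ in two different orders:
\begin{align*}
\prod_{i=1}^r\tau_i^3&\le\prod_{i=1}^r\vol(f_i,Mf_i,M^*f_i\mid W_{i-1})\\
&=\vol(U^*Y,MU^*Y\mid W_0)\,\vol(M^*U^*Y\mid W)\le\vol(M^*U^*Y\mid W).
\end{align*}
The last step is Hadamard's inequality, with $\|M\|\le1$. Suppose that the event in \eqref{eq:taus} does not occur. Gram--Schmidt orthogonalization then gives
\begin{equation}\label{eq:QR}
P_W^\perp M^*U^*YR=Z\Gamma,\qquad\prod_{i=1}^r\Gamma_{ii}\ge\big(\eta^{3/4}/2\big)^r,
\end{equation}
where $Z$ has orthonormal columns $z_1,\dots,z_r\in W^\perp$, and $\Gamma$ is upper triangular with positive diagonal. The objects $W$, $Z$ and $\Gamma$ depend only on the restriction of $U^*$ to $\cD$.

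\smallskip
\noindent\emph{Step 2: revealing $U$ on $W$.}
The space $W$ contains $U^*\cD$, on which $U$ is already known. Reveal $U$ on the rest of $W$. Since $W$ contains $MU^*\cD$ and the columns of $M^*U^*Q$, the matrices $AT^*Q$, $AQ$ and $A^*Q$ are now known. So is $U(\Id-P_W^\perp)M^*U^*YR$. By \eqref{eq:PhiQ} and \eqref{eq:QR},
\[
\Phi_A(T)Q=UZ\Gamma+\text{a known matrix}.
\]

\smallskip
\noindent\emph{Step 3: revealing $UZ$.}
Reveal $Uz_1,\dots,Uz_r$ in this order. The $i$-th column of $\Phi_A(T)Q$ is $\Gamma_{ii}Uz_i$ plus a vector determined by the past.Given the past, $Uz_i$ is uniform on the unit sphere of a subspace of dimension at least $N-9r$. By Lemma \ref{lem:sphere}, this column has norm at most $\eta$ with conditional probability at most $(\eta/\Gamma_{ii})^m$. If $\|\Phi_A(T)\|_2\le\eta$, then all $r$ columns have norm at most $\eta$. By \eqref{eq:QR}, the conditional probability of this is at most $(2\eta^{1/4})^{rm}$.

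Adding \eqref{eq:taus}, and using $N^3\le\eta^{-1/8}$, we conclude that
\[
\P\big(\|\Phi_A(T)\|_2\le\eta\big)\le2\big(4N^2\eta^{1/4}\big)^{rm/2}\le\big(N^3\eta^{1/4}\big)^{rm/2}\le\eta^{rm/16}.
\]
Since $m\ge\kappa N/10$, the proposition follows.
\end{proof}

It remains to match this estimate with a count of integer matrices. Let $T[I,I']$ denote the submatrix with rows $I$ and columns $I'$. For a non-diagonal $T$, let $r(T)$ be the largest size of a nonsingular square submatrix $T[I,I']$ with $I\cap I'=\emptyset$. For a diagonal non-scalar $T$, put $r(T):=1$. In all cases $1\le r(T)\le N/2$.

\begin{lemma}\label{lem:count}
Let $K\ge N$, and let $\mathcal T_r$ be the set of non-scalar $T\in\Z[\ii]^{N\times N}$ with entries of modulus at most $K$ and $r(T)=r$. Then $|\mathcal T_r|\le K^{18rN}$. Moreover, for $T\in\mathcal T_r$ and $1\le r'\le r$, condition \eqref{eq:transv} can be met with $r'$ in place of $r$.
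\end{lemma}

\begin{proof}
Each entry takes at most $(2K+1)^2\le K^3$ values. In particular there are at most $K^{3N}$ diagonal matrices. Let $T\in\mathcal T_r$ be non-diagonal, and choose $I,I'$ as in the definition of $r(T)$. If $x\ne y$ lie outside $I\cup I'$, then $T[I\cup\{x\},I'\cup\{y\}]$ is singular by maximality, so
\[
T_{xy}=T[\{x\},I']\,T[I,I']^{-1}\,T[I,\{y\}].
\]
Thus $T$ is determined by $I$ and $I'$, by its diagonal, and by its rows and columns with index in $I\cup I'$. These contain at most $5rN$ entries. Hence $|\mathcal T_r|\le N^{2r}K^{15rN}+K^{3N}\le K^{18rN}$.

For the second claim, a non-diagonal $T$ has a nonsingular block $T[I_1,I_1']$ of size $r'$ inside $T[I,I']$. Take for $Q$ the coordinate vectors indexed by $I_1'$. By the Cauchy--Binet formula, $\vol(TQ\mid\Span Q)\ge|\det T[I_1,I_1']|$. The latter is at least $1$, being the modulus of a nonzero Gaussian integer. If $T$ is diagonal, choose $x,y$ with $T_{xx}\ne T_{yy}$ and take $Q=(e_x+e_y)/\sqrt2$. The volume is then $|T_{xx}-T_{yy}|/2\ge1/2$.
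\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dioph}]
Let $T\in\mathcal T_r$, and put $r':=\min(r,\lfloor\kappa N/200\rfloor)$. Since $r\le N/2$, we have $r'\ge\kappa r/200$. Lemma \ref{lem:count} and Proposition \ref{prop:smallball}, with $\eta=K^{-D}\le N^{-24}$, give
\[
\P\big(\|\Phi_A(T)\|_2\le K^{-D}\big)\le K^{-D\kappa^2rN/32000}\le K^{-31rN}.
\]
By a union bound, the conclusion of the theorem fails with probability at most $\sum_{r\ge1}K^{18rN}K^{-31rN}\le K^{-N}$.
\end{proof}

\appendix
\section{Some standard facts}\label{sec:app}
The first lemma is a form of Wilkinson's bound \cite{Wi}.

\begin{lemma}\label{lem:wilk}
If $B\notin\cN$, then every eigenvalue of $B$ has condition number at most $1+\|B\|/\dist(B,\cN)$.
\end{lemma}

\begin{proof}
In a suitable orthonormal basis, $B=\left(\begin{smallmatrix}\lambda&w^*\\0&B'\end{smallmatrix}\right)$. The condition number of $\lambda$ is $(1+\|w^*(\lambda-B')^{-1}\|^2)^{1/2}$, and $\|w\|\le\|B\|$. A perturbation of $B'$ of norm $\|(\lambda-B')^{-1}\|^{-1}$ makes $\lambda$ a multiple eigenvalue of $B$. Hence $\|(\lambda-B')^{-1}\|\le1/\dist(B,\cN)$.
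\end{proof}

\begin{lemma}\label{lem:sphere}
Let $f$ be uniform on the unit sphere of an $n$-dimensional subspace $S\subset\C^N$, and let $1\le m<n$. If $P$ is the orthogonal projection on an $m$-dimensional subspace of $S$, then $\P(\|Pf\|^2\le x)\le(nx)^m$. Also, $\P(\|f-v\|\le x)\le x^m$ for every $v\in\C^N$ and $x>0$.
\end{lemma}

\begin{proof}
The variable $\|Pf\|^2$ has the law $\mathrm{Beta}(m,n-m)$, which is that of the $m$-th smallest of $n-1$ independent uniform variables on $[0,1]$. So $\P(\|Pf\|^2\le x)\le\binom{n-1}mx^m$. For the second claim we may assume $x\le1$. Project on an $(n-1)$-dimensional subspace of $S$ orthogonal to $v$. The same bound gives $\P(\|f-v\|\le x)\le x^{2(n-1)}\le x^m$.
\end{proof}

\begin{lemma}\label{lem:pot}
Let $\mathcal K\subset\C$ be a disc. If the probability measure $\mu$ is supported in $\{|w|\le R\}$, then $\int_{\mathcal K}\LL_\mu^2\le C_{\mathcal K}\log^2(2+R)$. For probability measures supported in a fixed disc, the following are equivalent: $\mu_N\to\mu$ weakly; $\LL_{\mu_N}\to\LL_\mu$ in $L^1_{\rm loc}$; and $\LL_{\mu_N}\to\LL_\mu$ locally in measure.
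\end{lemma}

\begin{proof}
The bound follows from Jensen's inequality. It gives uniform integrability, and hence the equivalence of the last two modes of convergence. Weak convergence implies convergence in $L^1(\mathcal K)$, because $w\mapsto\log|\cdot-w|$ is continuous with values in $L^1(\mathcal K)$. The converse follows from $\Delta\LL_\mu=2\pi\mu$.
\end{proof}

\end{document}
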